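\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cF}{\mathcal{F}}

\title[A short proof of EKR for $2$-intersecting perfect matchings]{A short proof of the Erd\H{o}s-Ko-Rado theorem for $2$-intersecting families of perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of perfect matchings of $K_{2k}$ is $2$-intersecting if any two of its members share at least two edges. Fallat, Meagher and Shirazi proved that for $k\geq 3$ the largest such families have $(2k-5)!!$ members, and that their characteristic vectors lie in the span of those of the canonical families. We give a short proof that needs no computer, using two classical identities for zonal polynomials. The argument also recovers the stronger result of Chase, Dafni, Filmus and Lindzey that every largest family is canonical.
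\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

This paper gives a short proof of the Erd\H{o}s-Ko-Rado (EKR) theorem for $2$-intersecting families of perfect matchings. The model for such results is the following theorem on set systems.

\begin{theorem}[EKR \cite{EKR}]
Let $1\leq t\leq k$ and let $n$ be sufficiently large. A family of $k$-subsets of an $n$-set, any two of which share at least $t$ elements, has at most $\binom{n-t}{k-t}$ members. Equality holds only if some $t$ elements lie in every member.
\end{theorem}

Wilson~\cite{W} obtained the exact range of $n$ by applying the ratio bound to a weighted adjacency matrix, and Ellis, Friedgut and Pilpel~\cite{EFP} carried this method over to permutations. For perfect matchings of $K_{2k}$, the case $t=1$ is due to Meagher and Moura~\cite{MM}, with algebraic proofs by Godsil and Meagher~\cite{GM} and by Lindzey~\cite{L1}. Lindzey~\cite{L2} later treated every fixed $t$ when $k$ is large.

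Fallat, Meagher and Shirazi~\cite{FMS} settled $t=2$ for all $k\geq3$. They showed that the largest families have size $(2k-5)!!$, and that the characteristic vector of a largest family is a linear combination of those of the canonical families. Their proof computes part of the character table of the perfect matching scheme from quotient matrices, and controls the other eigenvalues by a trace estimate and bounds on the degrees of representations. It also uses complete character tables for $k\leq14$, a linear programming solver, and computations in Maple and GAP. Starting from that theorem, Chase, Dafni, Filmus and Lindzey~\cite{CDFL} used certificate complexity and a computer search to show that every largest family is canonical.

We prove both results, as Theorem~\ref{main}. We keep the framework of~\cite{W,L2,FMS} but change the weights. The matrix used in~\cite{FMS} for $k\geq10$ is supported on the pairs of matchings whose union has shape $[2k]$, $[2k-2,2]$ or $[2k-4,4]$, and it gives the last two shapes the same weight. We give that weight to \emph{every} shape with two cycles, and adjust the weight of $[2k]$. All the eigenvalues then come from one product formula, and they can be bounded by adding one cell at a time to a Young diagram. For each $k$ at most one eigenvalue is too small, and an explicit correction removes it. The closest precedent is Lindzey's use of the single shape $[2k]$ for $t=1$ in~\cite{L1}. Symmetric functions were brought to this problem in~\cite{L2}.

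Section~\ref{sec:background} states the standard facts that we use. The weighted adjacency matrix is constructed in Section~\ref{sec:matrix}, and the theorem is deduced in Section~\ref{sec:main}. We end with a question about larger $t$.

\section{Background on Perfect Matchings}\label{sec:background}

The graph $K_{2k}$ has $(2k-1)!!=(2k-1)(2k-3)\cdots1$ perfect matchings, which we regard as sets of edges. A family $\cF$ of them is \textsl{$2$-intersecting} if $|P\cap Q|\geq2$ for all $P,Q\in\cF$. For a pair $T$ of disjoint edges, the \textsl{canonical} family $\cF_T$ consists of the $(2k-5)!!$ perfect matchings that contain $T$.

We identify a partition $\lambda=[\lambda_1,\lambda_2,\dots]$ with its Young diagram, and we write repeated parts with exponents. The \textsl{content} of the cell in row $i$ and column $j$ is $c(i,j)=2j-i-1$.

\subsection{Perfect matching association scheme}

Let $\Lambda=\mathbb{R}[p_1,p_2,\dots]$, where the indeterminate $p_r$ has degree $r$, and let $\Lambda_k$ be its homogeneous part of degree $k$. The union of two perfect matchings $P$ and $Q$ consists of cycles of lengths $2\mu_1,2\mu_2,\dots$ for some $\mu\vdash k$, with a common edge counted as a $2$-cycle. We say that the union has \textsl{shape} $2\mu$, and we put
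\[
p(P,Q)=p_\mu=p_{\mu_1}p_{\mu_2}\cdots\in\Lambda_k .
\]
Thus $|P\cap Q|$ is the exponent of $p_1$ in $p(P,Q)$.

Let $A_{2\mu}$ be the $01$-matrix that records the pairs of shape $2\mu$. These matrices form an association scheme. The space of real vectors indexed by perfect matchings is the orthogonal sum of its common eigenspaces $V_\lambda$, for $\lambda\vdash k$. Here $V_\lambda$ is the irreducible $\Sym(2k)$-module labelled by $2\lambda$, and $V_{[k]}$ consists of the constant vectors~\cite[Chapter 15]{GMB}. Let $\theta^\lambda_\mu$ be the eigenvalue of $A_{2\mu}$ on $V_\lambda$, and set
\[
Z_\lambda=\sum_{\mu\vdash k}\theta^\lambda_\mu\,p_\mu .
\]
The character table $(\theta^\lambda_\mu)$ is invertible, so the $Z_\lambda$ form a basis of $\Lambda_k$.

Suppose that a family $\cF$ has characteristic vector $v=\sum_\lambda v_\lambda$, with $v_\lambda\in V_\lambda$. Then for every perfect matching $P$,
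\begin{equation}\label{expand}
\sum_{Q\in\cF}p(P,Q)=\sum_{\mu\vdash k}(A_{2\mu}v)(P)\,p_\mu=\sum_{\lambda\vdash k}v_\lambda(P)\,Z_\lambda .
\end{equation}

\subsection{Zonal polynomials}

When the $p_r$ are read as power sums, $Z_\lambda$ is the \textsl{zonal polynomial}, that is, the Jack polynomial $J_\lambda$ with parameter $2$; see~\cite[Section VII.2]{Mac}. We need two textbook identities. For $f\in\Lambda$, let $f(x)$ be the polynomial obtained by setting every $p_r$ equal to $x$.

\begin{theorem}[{Content formula \cite[VI (10.25)]{Mac}, \cite[Theorem 5.4]{St}}]\label{content}
For every partition $\lambda$,
\[
Z_\lambda(x)=\prod_{s\in\lambda}\bigl(x+c(s)\bigr).
\]
\end{theorem}

\begin{theorem}[{Pieri rule \cite[VI (6.24) and Section VI.10]{Mac}, \cite[Theorem 6.1]{St}}]\label{pieri}
For a cell $s$ of a partition $\nu$, let $h(s)=2\,\mathrm{arm}(s)+\mathrm{leg}(s)+1$, where $\mathrm{arm}(s)$ and $\mathrm{leg}(s)$ count the cells of $\nu$ to the right of $s$ and below $s$. Then
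\[
p_1Z_\nu=\sum_\lambda\Bigl(\prod_{s\in\mathrm{Row}}\frac{h(s)}{h(s)+2}\prod_{s\in\mathrm{Col}}\frac{h(s)+1}{h(s)+2}\Bigr)Z_\lambda .
\]
The sum is over the partitions $\lambda$ obtained by adding one cell to $\nu$, and $\mathrm{Row}$ and $\mathrm{Col}$ are the sets of cells of $\nu$ in the row and in the column of the new cell.
\end{theorem}

\section{The Weighted Adjacency Matrix}\label{sec:matrix}

Let $k\geq3$. A linear functional $L$ on $\Lambda_k$ defines a matrix with entries $L(p(P,Q))$, and its eigenvalue on $V_\lambda$ is $L(Z_\lambda)$. If $L$ vanishes on the multiples of $p_1^2$, this is a weighted adjacency matrix for the graph whose cocliques are the $2$-intersecting families. We will find such an $L$ with row sum $(2k-1)(2k-3)-1$ and least eigenvalue $-1$.

\subsection{Shapes with at most two cycles}

For $f\in\Lambda_k$ define
\[
R_f(x)=\frac{f(x)}{x(x+2)\cdots(x+2k-6)},\qquad \varphi(f)=R_f(0)+R_f'(0).
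\]
Since $x$ divides $f(x)$, the function $R_f$ has no pole at $0$. If $\mu$ has at least three parts, then $\varphi(p_\mu)=0$. As $k\geq3$, it follows that $\varphi$ vanishes on the multiples of $p_1^2$.

Write $R_\lambda=R_{Z_\lambda}$ and $\xi_\lambda=\varphi(Z_\lambda)$. By Theorem~\ref{content}, $R_{[k]}=(x+2k-4)(x+2k-2)$. This is a monic quadratic, so
\begin{equation}\label{rowsum}
\xi_{[k]}=R_{[k]}(1)-1=(2k-1)(2k-3)-1 .
\end{equation}
Every other $\lambda$ contains the cell $(2,1)$, of content $-1$. For these we write $R_\lambda=(x-1)S_\lambda$, which gives
\[
\xi_\lambda=-S_\lambda'(0).
\]
If $\lambda_1\geq k-2$, then the first $k-2$ cells of the first row cancel the denominator, and $S_\lambda$ is a monic linear polynomial. Hence
\begin{equation}\label{minusone}
\xi_\lambda=-1\qquad\text{if } k-2\leq\lambda_1<k .
\end{equation}

To bound the other eigenvalues, put $N(\lambda)=\max\{|S_\lambda(0)|,|S_\lambda'(0)|\}$, so that $|\xi_\lambda|\leq N(\lambda)$. This quantity shrinks as the diagram grows.

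\begin{lemma}\label{shrink}
Let $\lambda\vdash k$ with $\lambda_1\leq k-3$, and suppose that $k\geq7$ or $\lambda_2\geq2$. If $\lambda$ is obtained by adding one cell to the partition $\nu$, then
\[
N(\lambda)\leq\Bigl(1-\frac{2}{(2k-6)^2}\Bigr)N(\nu).
\]
\end{lemma}

\begin{proof}
The diagram $\lambda$ has at most $2k-7$ rows. This is clear if $k\geq7$. If $\lambda_2\geq2$, it holds because $k\geq5$ and there are at most $k-2$ rows. There are also at most $k-3$ columns. So with $D=2k-6$, the content $c$ of the new cell satisfies $|c|\leq D-2$.

Now $S_\lambda=uS_\nu$, where $u=(x+c)/(x+D)$, and
\[
|u(0)|+|u'(0)|=\frac{|c|}{D}+\frac{D-c}{D^2}\leq\frac{D-2}{D}+\frac{2D-2}{D^2}=1-\frac2{D^2}.
\]
The product rule completes the proof.
\end{proof}

The hypotheses of the lemma pass from $\lambda$ to every partition containing it, so the lemma can be iterated. We need a few starting values. For a hook $\lambda=[n,1^m]$ with $m\geq3$, Theorem~\ref{content} and logarithmic differentiation give
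\begin{equation}\label{hook}
S_\lambda=\frac{\prod_{i=2}^m(x-i)}{\prod_{j=n}^{k-3}(x+2j)},\qquad
\xi_\lambda=S_\lambda(0)\Bigl(\sum_{i=2}^m\frac1i+\sum_{j=n}^{k-3}\frac1{2j}\Bigr).
\end{equation}
In particular, $\xi_\lambda>0$ when $m$ is odd. Table~\ref{values} lists the instances of~\eqref{hook} that we use.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccccc}
$\lambda$ & $[3,1^4]$ & $[2,1^3]$ & $[2,1^4]$ & $[2,1^5]$ & $[2,1^6]$ & $[1^5]$ & $[1^6]$\\ \hline
$S_\lambda(0)$ & $-\frac12$ & $\frac32$ & $-1$ & $\frac58$ & $-\frac38$ & $-3$ & $\frac52$\\
$\xi_\lambda$ & $-\frac{11}{16}$ & $\frac{13}8$ & $-\frac32$ & $\frac{73}{64}$ & $-\frac{251}{320}$ & $-\frac{11}2$ & $\frac{11}2$
\end{tabular}
\medskip
\caption{Values for seven hooks}\label{values}
\end{table}

\begin{lemma}\label{bounds}
Let $\lambda\vdash k$ with $\lambda_1\leq k-3$.
\begin{enumerate}
\item[(a)] We have $\xi_\lambda>-1$, unless $\lambda=[2,1^4]$, or $\lambda=[1^k]$ with $k$ odd.
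\item[(b)] If $\lambda$ contains $[2,2,1]$, then $|\xi_\lambda|\leq\frac12$.
\item[(c)] If $\lambda=[1^k]$ with $k\geq5$, then $|\xi_\lambda|\leq\frac{11}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\lambda$ is not a hook, it is obtained from $[\lambda_1,2]$ by adding one or more cells below the first row. Since $S_{[\lambda_1,2]}=x+1$, Lemma~\ref{shrink} gives $N(\lambda)<1$.

Now let $\lambda=[n,1^m]$. By~\eqref{hook} we may assume that $m$ is even, so $m\geq4$. Apart from the stated exceptions, $\lambda$ then contains $[3,1^4]$ or $[2,1^6]$. Hence $N(\lambda)<1$ by Table~\ref{values} and Lemma~\ref{shrink}.

(b) The function $S_{[2,2,1]}=(x+1)(x-2)/(x+4)$ has value $-\frac12$ and derivative $-\frac18$ at $0$. Apply Lemma~\ref{shrink}.

(c) Table~\ref{values} gives $N([1^5])=N([1^6])=\frac{11}2$, and Lemma~\ref{shrink} applies for $k\geq7$.
\end{proof}

\subsection{A correction on diagrams with two columns}

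The exceptions in Lemma~\ref{bounds}(a) have at most two columns, so we correct $\varphi$ by a functional that involves only such diagrams. For $a\geq b\geq0$, let $\langle a,b\rangle=[2^b,1^{a-b}]$ be the partition with column lengths $a$ and $b$. Define a linear functional $\psi$ on $\Lambda$ by $\psi(Z_\lambda)=0$ if $\lambda_1\geq3$, and
\[
\psi(Z_{\langle a,b\rangle})=(-1)^b(a+3)!\,(b+1)!\,\gamma_{a-b},\qquad
\gamma_d=\begin{cases}\frac1{(d+1)(d+3)}& d\text{ even},\\[1ex] \frac1{d+2}& d\text{ odd}.\end{cases}
\]

\begin{lemma}\label{psi}
The functional $\psi$ vanishes on the multiples of $p_1^2$.
\end{lemma}

\begin{proof}
Let $d=a-b$. Read upwards, the values of $h$ on $\langle a,b\rangle$ are $1,\dots,d$ followed by $d+3,\dots,a+2$ in the first column, and $1,\dots,b$ in the second. So the products in Theorem~\ref{pieri} telescope. Up to a term with three columns,
\[
p_1Z_{\langle a,b\rangle}=\frac2{d+2}\Bigl(\frac{d+4}{a+4}Z_{\langle a+1,b\rangle}+\frac d{b+2}Z_{\langle a,b+1\rangle}\Bigr),
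\]
where the second term is absent if $d=0$. Therefore
\[
\psi(p_1Z_{\langle a,b\rangle})=(-1)^b(a+3)!\,(b+1)!\cdot\frac{2\bigl((d+4)\gamma_{d+1}-d\gamma_{d-1}\bigr)}{d+2}.
\]
The last fraction is $0$ for odd $d$ and $4\gamma_d$ for even $d$. Also $\psi(p_1Z_\nu)=0$ if $\nu_1\geq3$. Since $d$ has the parity of $a+b$, we get $\psi(p_1g)=0$ for homogeneous $g$ of odd degree, and $\psi(p_1g)=4\psi(g)$ for homogeneous $g$ of even degree. One of $g$ and $p_1g$ has odd degree, so $\psi(p_1^2g)=0$.
\end{proof}

\subsection{The least eigenvalue}

\begin{theorem}\label{functional}
For every $k\geq3$ there is a linear functional $L$ on $\Lambda_k$ that vanishes on the multiples of $p_1^2$ and satisfies
\[
L(Z_{[k]})=(2k-1)(2k-3)-1,\qquad L(Z_\lambda)\geq-1\quad\text{for all }\lambda\vdash k .
\]
Moreover, the inequality is strict whenever $\lambda_1\leq k-3$.
\end{theorem}

\begin{proof}
If $k=3$, or if $k$ is even and $k\neq6$, then $L=\varphi$ works by \eqref{rowsum}, \eqref{minusone} and Lemma~\ref{bounds}(a). Otherwise $k\geq5$, and we take
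\[
L=\varphi+\tau\,\frac{\psi}{\psi(Z_{[1^k]})}
\]
for a constant $\tau$ chosen below. By Lemma~\ref{psi}, $L$ vanishes on the multiples of $p_1^2$. We have $L(Z_\lambda)=\xi_\lambda$ when $\lambda_1\geq3$, and in particular when $\lambda_1\geq k-2$. It remains to show, for $0\leq b\leq k/2$, that
\[
\eta_b:=L(Z_{\langle k-b,b\rangle})=\xi_{\langle k-b,b\rangle}+(-1)^b\tau\rho_b>-1,
\]
where $\rho_b=|\psi(Z_{\langle k-b,b\rangle})|/\psi(Z_{[1^k]})$. By Lemma~\ref{bounds}(b), $\xi_{\langle k-b,b\rangle}\geq-\frac12$ for $b\geq2$.

\medskip\noindent\textbf{Case 1.} Let $k=6$ and take $\tau=-\frac43$. Here $(\rho_0,\rho_1,\rho_2,\rho_3)=(1,\frac25,\frac7{20},1)$. Using Table~\ref{values}, the numbers $\eta_0,\dots,\eta_3$ are at least
\[
\tfrac{11}2-\tfrac43,\qquad-\tfrac32+\tfrac8{15},\qquad-\tfrac12-\tfrac7{15},\qquad-\tfrac12+\tfrac43,
\]
and each of these exceeds $-1$.

\medskip\noindent\textbf{Case 2.} Let $k\geq5$ be odd and take $\tau=\frac{14}3$. Here
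\[
\rho_b=\frac{(k+4)(k+2)}{(k-2b+2)\binom{k+4}{b+1}} .
\]
Lemma~\ref{bounds}(c) gives $\eta_0\geq-\frac{11}2+\frac{14}3>-1$, and for even $b\geq2$ we have $\eta_b\geq-\frac12$.

If $b\geq3$ is odd, then $k\geq7$, $k-2b+2\geq3$ and $\binom{k+4}{b+1}\geq\binom{k+4}4$. So $\rho_b\leq\frac8{(k+1)(k+3)}\leq\frac1{10}$, and $\eta_b\geq-\frac12-\frac7{15}>-1$.

Finally, $\rho_1=\frac{2(k+2)}{k(k+3)}$ decreases with $k$. For $k=5,7$ we have $\tau\rho_1\leq\frac{49}{30}<2$, while $\xi_{[2,1^{k-2}]}>1$ by Table~\ref{values}. For $k\geq9$ we have $\tau\rho_1\leq\frac{77}{81}<1$, while $\xi_{[2,1^{k-2}]}>0$ by~\eqref{hook}. In both cases $\eta_1>-1$.
\end{proof}

\section{The Largest $2$-Intersecting Families}\label{sec:main}

We can now prove the main result. Step 1 below is the usual proof of the Delsarte-Hoffman ratio bound. Step 2 shows that equality determines the distribution of shapes in the family, an idea familiar from the work of Brouwer, Godsil, Koolen and Martin~\cite{BGKM} and of Tanaka~\cite{T} on distance-regular graphs.

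\begin{theorem}\label{main}
For $k\geq3$, the maximum size of a $2$-intersecting family of perfect matchings of $K_{2k}$ is $(2k-5)!!$. Every $2$-intersecting family of this size is canonical. In particular, its characteristic vector lies in the span of the characteristic vectors of the canonical families.
\end{theorem}

\begin{proof}
Let $\cF$ be $2$-intersecting, with characteristic vector $v=\sum_\lambda v_\lambda$.

\medskip\noindent\textbf{Step 1: the bound.}
Sum~\eqref{expand} over $P\in\cF$ and apply the functional $L$ of Theorem~\ref{functional}. Every term on the left is a multiple of $p_1^2$, so $\sum_\lambda\|v_\lambda\|^2L(Z_\lambda)=0$. We also have $\sum_\lambda\|v_\lambda\|^2=|\cF|$ and $\|v_{[k]}\|^2=|\cF|^2/(2k-1)!!$. Hence
\[
|\cF|=\sum_{\lambda\vdash k}\bigl(1+L(Z_\lambda)\bigr)\|v_\lambda\|^2\geq(2k-1)(2k-3)\frac{|\cF|^2}{(2k-1)!!}=\frac{|\cF|^2}{(2k-5)!!}.
\]
Thus $|\cF|\leq(2k-5)!!$, and the canonical families attain this bound.

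Assume from now on that $|\cF|=(2k-5)!!$. The strict inequalities in Theorem~\ref{functional} then force $v_\lambda=0$ whenever $\lambda_1\leq k-3$. If $k=3$, then $\cF$ is a single matching, which is a canonical family. So let $k\geq4$, and fix $P\in\cF$.

\medskip\noindent\textbf{Step 2: the distribution of shapes.}
Write $\sum_{Q\in\cF}p(P,Q)=p_1^2g$, and expand $g\neq0$ in the basis $\{Z_\nu:\nu\vdash k-2\}$. Among the partitions that occur, let $\nu$ have the greatest number $r$ of rows, and put $\lambda=[\nu_1,\dots,\nu_r,1,1]$. The only partition of $k-2$ that has at most $r$ rows and is contained in $\lambda$ is $\nu$. So by Theorem~\ref{pieri}, $Z_\lambda$ has a nonzero coefficient in $p_1^2g$. By~\eqref{expand} this coefficient is $v_\lambda(P)$, and hence $\nu_1=\lambda_1\geq k-2$.

Therefore $r=1$, and $g$ is a scalar multiple of $Z_{[k-2]}$. Setting all the indeterminates equal to $1$ shows that the scalar depends only on $|\cF|$. The same argument applies to $\cF_T$, for any pair of edges $T\subset P$, and produces the same polynomial. Comparing exponents of $p_1$, we obtain for every $j$
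\begin{equation}\label{count}
\bigl|\{Q\in\cF:|P\cap Q|=j\}\bigr|=\bigl|\{Q\in\cF_T:|P\cap Q|=j\}\bigr| .
\end{equation}

\medskip\noindent\textbf{Step 3: the two fixed edges.}
Since $k\geq4$, the right side of~\eqref{count} is positive for $j=2$. Choose $Q\in\cF$ with $|P\cap Q|=2$, and let $T=P\cap Q$.

Call a perfect matching $P'$ a \textsl{switch} if $|P\cap P'|=k-2$. If a switch $P'$ omits an edge $e\in T$, then each of its two new edges meets $e$ in one vertex, so neither lies in $Q$. In that case $P'\cap Q\subseteq T\setminus\{e\}$, and $P'\notin\cF$. Thus every switch in $\cF$ contains $T$. By~\eqref{count} with $j=k-2$, every switch containing $T$ is in $\cF$.

Each edge of $P\setminus T$ is omitted by one of these switches. So $T$ is exactly the set of edges of $P$ that lie in all the switches in $\cF$, and it does not depend on the choice of $Q$. Now~\eqref{count} with $j=2$ shows that $\cF$ contains \emph{every} perfect matching $Q$ with $P\cap Q=T$.

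Finally, let $U\in\cF$. On the $2k-4$ vertices not covered by $T$, form the graph of all edges that lie in neither $P$ nor $U$. This graph has a perfect matching. For $k=4$, this is because each of $P$ and $U$ meets at most one of the three perfect matchings of $K_4$. For $k\geq5$, the minimum degree is at least $2k-7\geq k-2$, which is half the number of vertices, so there is a Hamilton cycle by Dirac's theorem~\cite{D}.

Adding $T$ to this matching gives a perfect matching $Q$ of $K_{2k}$ with $P\cap Q=T$ and $U\cap Q\subseteq T$. Then $Q\in\cF$, so $|U\cap Q|\geq2$ and $T\subseteq U$. Hence $\cF\subseteq\cF_T$. The two families have the same size, so they are equal.
\end{proof}

The assertion about the span in~\cite{FMS} concerns families of maximum size, as its proof there and its restatement in~\cite{CDFL} make clear. It cannot hold for all $2$-intersecting families when $k\geq4$. Indeed, the families with one member span the whole space, while Step 1 shows that the canonical vectors are orthogonal to $V_{[1^k]}$.

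\section{Further Work}

Fallat, Meagher and Shirazi ask for a simple weighted adjacency matrix for $t$-intersecting families with $t>2$. Our construction suggests a candidate for every $t<k$. For $f\in\Lambda_k$, let $\varphi_t(f)$ be the sum of the first $t$ Taylor coefficients at $0$ of
\[
\frac{f(x)}{x(x+2)\cdots(x+2k-2t-2)} .
\]
This functional vanishes on the multiples of $p_1^t$. When $f=Z_\lambda$ with $\lambda_1\geq k-t$, the quotient is a monic polynomial $R$ of degree $t$, so $\varphi_t(Z_\lambda)=R(1)-1$. This equals $(2k-1)!!/(2k-2t-1)!!-1$ for $\lambda=[k]$, and $-1$ for the other such $\lambda$. These are the values that the ratio bound requires. For which $k$ and $t$ are the remaining eigenvalues at least $-1$, possibly after a correction like $\psi$?

\begin{thebibliography}{99}

\bibitem{BGKM} A.~E. Brouwer, C.~D. Godsil, J.~H. Koolen and W.~J. Martin. Width and dual width of subsets in polynomial association schemes. \emph{J. Combin. Theory Ser. A}, 102:255--271, 2003.

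\bibitem{CDFL} G. Chase, N. Dafni, Y. Filmus and N. Lindzey. Uniqueness for 2-intersecting families of permutations and perfect matchings. arXiv:2210.00245, 2022.

\bibitem{D} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{EFP} D. Ellis, E. Friedgut and H. Pilpel. Intersecting families of permutations. \emph{J. Amer. Math. Soc.}, 24:649--682, 2011.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

\bibitem{FMS} S. Fallat, K. Meagher and M.~N. Shirazi. The Erd\H{o}s-Ko-Rado theorem for 2-intersecting families of perfect matchings. \emph{Algebr. Comb.}, 4(4):575--598, 2021. arXiv:2008.08503.

\bibitem{GM} C. Godsil and K. Meagher. An algebraic proof of the Erd\H{o}s-Ko-Rado theorem for intersecting families of perfect matchings. arXiv:1506.08770, 2015.

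\bibitem{GMB} C. Godsil and K. Meagher. \emph{Erd\H{o}s-Ko-Rado Theorems: Algebraic Approaches}. Cambridge University Press, 2016.

\bibitem{L1} N. Lindzey. Erd\H{o}s-Ko-Rado for perfect matchings. \emph{European J. Combin.}, 65:130--142, 2017. arXiv:1409.2057.

\bibitem{L2} N. Lindzey. Intersecting families of perfect matchings. arXiv:1811.06160, 2018.

\bibitem{Mac} I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Oxford University Press, second edition, 1995.

\bibitem{MM} K. Meagher and L. Moura. Erd\H{o}s-Ko-Rado theorems for uniform set-partition systems. \emph{Electron. J. Combin.}, 12:R40, 2005.

\bibitem{St} R.~P. Stanley. Some combinatorial properties of Jack symmetric functions. \emph{Adv. Math.}, 77:76--115, 1989.

\bibitem{T} H. Tanaka. Classification of subsets with minimal width and dual width in Grassmann, bilinear forms and dual polar graphs. \emph{J. Combin. Theory Ser. A}, 113:903--910, 2006.

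\bibitem{W} R.~M. Wilson. The exact bound in the Erd\H{o}s-Ko-Rado theorem. \emph{Combinatorica}, 4:247--257, 1984.

\end{thebibliography}

\end{document}
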